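\documentclass[twoside,12pt]{amsart}
\usepackage{amssymb,longtable}
\theoremstyle{definition}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{rem}[thm]{Remark}
\newtheorem{example}[thm]{Example}
\DeclareMathOperator{\Tors}{Tors}
\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\tr}{tr}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\etop}{\chi_{\mathrm{top}}}

\title[Automorphisms of order 3 on Godeaux surfaces]
{Existence and fixed loci of automorphisms of order 3 on numerical Godeaux surfaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We determine the fixed loci of automorphisms of order 3 on complex numerical Godeaux surfaces. Exactly nine types occur: three on torsion-free surfaces and six on surfaces with torsion group $\Z/3\Z$. In particular such automorphisms exist, contrary to a published non-existence theorem.
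\end{abstract}

\maketitle

\section{Introduction}

Let $X$ be a minimal surface of general type over $\C$. It is called a \textit{numerical Godeaux surface} if $K_X^2=1$ and $p_g=q=0$. These are the smallest invariants that a surface of general type can have. The subject of this paper is the automorphisms of order 3 of such surfaces.

We write $K=K_X$, $\Tors X$ for the torsion subgroup of $\Pic X$, and $S_X$ for the lattice $\Pic X/\Tors X$. For an automorphism $\varphi$, the fixed locus is $X^{\varphi}$ and the invariant sublattice is $S_X^{\varphi}$.

We begin with what is known. By Miyaoka \cite{Mi} and Reid \cite{Re}, $\Tors X$ is cyclic of order at most 5. The fixed loci of involutions were studied by Keum and Lee \cite{KL}, and the surfaces with an involution were classified by Calabri, Ciliberto and Mendes Lopes \cite{CCM}.

The corresponding problem for order 3 was taken up by Palmieri. The main theorem of \cite{Pa} states that no numerical Godeaux surface has an automorphism of order 3. Later Maggiolo \cite{Ma} computed automorphism groups from Reid's equations for the surfaces with $|\Tors X|\geq 3$. He concluded that those with $|\Tors X|=3$ have no non-trivial automorphism.

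We show that both conclusions are false, and we give the complete list of fixed loci.

\begin{thm}\label{main}
\begin{itemize}
\item[(1)] Let $\varphi$ be an automorphism of order 3 of a numerical Godeaux surface $X$, and let $\rho$ be the rank of $S_X^{\varphi}$. Then $\Tors X$ is $0$ or $\Z/3\Z$, and
\[
X^{\varphi}=\{P_1\}\amalg\dots\amalg\{P_M\}\amalg
\begin{cases}
E_1\amalg\dots\amalg E_N & \text{if } \Tors X=0,\\
C^{(g)}\amalg E_1\amalg\dots\amalg E_N & \text{if } \Tors X=\Z/3\Z,
\end{cases}
\]
with $M=(\rho+5)/2$. Here the $P_i$ are isolated points, the $E_j$ are $(-2)$-curves, and $C^{(g)}$ is a smooth curve of genus $g$ with $K.C^{(g)}=1$.

In the first case $N=(\rho-5)/2$ and $\rho\in\{5,7,9\}$. In the second case $N=g+(\rho-7)/2$ and
\[
(\rho,g)\in\{(3,2),(5,1),(7,1),(7,0),(9,1),(9,0)\}.
\]
\item[(2)] Each of these nine possibilities occurs.
\end{itemize}
\end{thm}

\begin{rem}
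The surfaces in (2) are given by explicit equations. The quickest counterexample to \cite{Pa} is the first row of Table \ref{param}. We use no result of \cite{Pa} or \cite{Ma}, and we have not tried to locate the faulty steps in them; see however Remark \ref{relation}. We classify fixed loci, and do not describe the moduli of the pairs $(X,\varphi)$.
\end{rem}

Section \ref{prelim} lists the possible invariant lattices and the facts on pluricanonical systems that we quote. Section \ref{fixed} proves part (1) by means of the Lefschetz formulas and a study of the invariant bicanonical curves; the result is summarized in Table \ref{list}. Section \ref{exa} proves part (2).

\section{Invariant lattices and bicanonical curves}\label{prelim}

Let $X$ be a numerical Godeaux surface and $\bar X$ its canonical model. Then $\bar X$ has only rational double points, and $K$ is an ample Cartier divisor on it. Root lattices are negative definite.

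\begin{lem}\label{lattice}
If $\varphi$ has order 3, then $S_X^{\varphi}=\langle 1\rangle\oplus L$, where $L$ is one of the 3-elementary lattices $0$, $A_2$, $A_2^{\oplus 2}$, $E_6$, $E_8$. In particular $\rho$ is odd, $\rho\leq 9$, and $\rho$ determines $S_X^{\varphi}$.
\end{lem}
\begin{proof}
The lattice $S_X=H^2(X,\Z)/\text{torsion}$ is unimodular of signature $(1,8)$, and $K$ is a characteristic vector of square 1. Hence $S_X=\Z K\oplus E_8$. An element of order dividing 3 in $W(E_8)$ has type $kA_2$ with $0\leq k\leq 4$ \cite{Ca}. The orthogonal complements of these root lattices are the ones listed.
\end{proof}

We have $h^0(2K)=2$ and $h^0(3K)=4$, and the higher cohomology of these bundles vanishes. A curve $D\in|2K|$ on $\bar X$ is connected of arithmetic genus 4, and restriction identifies $H^0(3K)$ with $H^0(\omega_D)$.

\begin{thm}[\cite{Mi}, \cite{Re}]\label{known}
\begin{itemize}
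\item[(1)] $\Tors X$ is cyclic of order at most 5. For $0\neq\tau\in\Tors X$, the system $|K+\tau|$ consists of a single curve $D_{\tau}$.
\item[(2)] The fixed part of $|2K|$ on $X$ consists of $(-2)$-curves.
\item[(3)] The tricanonical map is birational.
\end{itemize}
\end{thm}

\begin{prop}[{\cite[Lemma 1.10]{CP}, see also \cite[\S 2]{SS2}}]\label{CP}
Let $D\in|2K|$ be a curve on $\bar X$ which is not of the form $D_{\tau}+D_{-\tau}$. Then $|\omega_D|$ either embeds $D$ in $\PP^3$ or maps it with degree 2 onto a twisted cubic.
\end{prop}

\section{The fixed locus of an automorphism of order 3}\label{fixed}

Let $\varphi$ have order 3 and put $\zeta=e^{2\pi i/3}$. An eigenvector of $\varphi^*$ with eigenvalue $\zeta^j$ is said to have \textit{weight} $j\in\Z/3\Z$. The weight of a fixed point of $X$ or $\bar X$ is the weight of the fiber of $K$ there. It is preserved by $X\to\bar X$.

\begin{lem}\label{local}
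Let $P$ be a fixed point of weight $k$.
\begin{itemize}
\item[(1)] If $P\in X$, there are local coordinates of weights $(1,2)$ when $k=0$, and of weights $(2k,2k)$ or $(0,k)$ when $k\neq 0$.
\item[(2)] A section of $mK$ of weight $j$ has a local equation of weight $j-mk$ at $P$. In particular it vanishes at $P$ unless $j=mk$.
\item[(3)] Let $D\subset\bar X$ be the divisor of a section of $2K$ of weight $j$, and let $P\in D$. If $P$ is a node of $D$, then $j=0$. If $P$ is an ordinary cusp of $D$ on a component which is not pointwise fixed, then $j\neq 0$.
\end{itemize}
\end{lem}
\begin{proof}
Linearizing the action gives (1), and choosing a local generator of $K$ of weight $k$ gives (2). By adjunction, the fiber of $\omega_D$ at $P$ has weight $3k-j=-j$. Let $t$ be a parameter on a branch of $D$ which is an eigenvector. Then $\omega_D$ is generated by $dt/t$ at a node and by $dt/t^2$ at a cusp. This gives (3).
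\end{proof}

So $X^{\varphi}$ is a disjoint union of points and smooth curves. Let $n_k$ be the number of isolated fixed points of weight $k$. For $k=1,2$, let $R_k$ be the union of the fixed curves of weight $k$, and put
\[
\kappa_k=K.R_k,\qquad \beta_k=2n_k+R_k^2 .
\]
A division into three numerical cases already appears in \cite{Pa}. We derive it here in the form that we need.

\begin{prop}\label{cases}
After replacing $\varphi$ by $\varphi^2$ if necessary, one of the following holds.
\begin{center}
\begin{tabular}{|c|c|c|c|c|}
\hline
 & $(\kappa_1,\kappa_2)$ & $n_0$ & $(\beta_1,\beta_2)$ & weights on $H^0(2K)$\\
\hline
(I) & $(0,0)$ & 1 & $(4,4)$ & $1,2$\\
(II) & $(1,0)$ & 3 & $(1,2)$ & $0,2$\\
(III) & $(0,0)$ & 4 & $(-2,-2)$ & $0,0$\\
\hline
\end{tabular}
\end{center}
In case (II) the weights on $H^0(3K)$ are $0,0,0,1$.
\end{prop}
\begin{proof}
Put $L(m)=\sum_i(-1)^i\tr(\varphi^*|H^i(mK))$ and apply the holomorphic Lefschetz formula \cite{AtS}. A point of weight 0 contributes $1/3$. For $w=\zeta^k\neq 1$, an isolated point of weight $k$ contributes $w^m/(1-w^2)^2$, and $R_k$ contributes
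\[
w^m\left(\frac{\chi(mK|_{R_k})}{1-w}-\frac{wR_k^2}{(1-w)^2}\right).
\]
Using adjunction and $(1-w)^2=-3w$, we get
\[
L(m)=\frac{n_0}{3}+\frac16\sum_{k=1}^{2}\zeta^{km}\left((2m-1)(1-\zeta^{2k})\kappa_k-\zeta^k\beta_k\right).
\]
Put $\kappa=\kappa_1+\kappa_2$. The real and imaginary parts of $L(0)=1$ are
\begin{equation}\label{L0}
4n_0+\beta_1+\beta_2-3\kappa=12,\qquad \kappa_1+\beta_1=\kappa_2+\beta_2 .
\end{equation}
Therefore
\begin{align*}
L(2)&=n_0-2-\frac{\kappa}{2}-\frac{\sqrt{-3}}{2}(\kappa_1-\kappa_2),\\
L(3)&=1+(1-\zeta^2)\kappa_1+(1-\zeta)\kappa_2 .
\end{align*}
These are sums of two and of four cube roots of unity, respectively. By Theorem \ref{known} (3), $\varphi$ acts non-trivially on $H^0(3K)$. So the real part $1+3\kappa/2$ of $L(3)$ is less than 4, and $\kappa\leq 1$.

If $\kappa=0$, then $L(2)$ is real, so it is $\zeta+\zeta^2$ or $2$. If $\kappa=1$, we may assume $\kappa_1=1$. Then $L(2)=1+\zeta^2$ and $L(3)=3+\zeta$. The other entries follow from (\ref{L0}).
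\end{proof}

\begin{lem}
Case (III) is impossible.
\end{lem}
\begin{proof}
In this case all fixed curves are $(-2)$-curves, and there is at least one of each non-zero weight. Write $|2K|=|F|+Z$, where $Z$ is the fixed part. By Lemma \ref{local} (2), $Z$ contains every fixed curve. Curves of different weights lie over different points of $\bar X$. By Theorem \ref{known} (2), $Z$ therefore has at least two connected components, and $Z^2\leq-4$.

Since $0\leq F^2=4+Z^2$, we get $F^2=0$, $K.F=2$ and $Z.F=4$. Thus $|F|$ is a fibration of genus 2, and $\varphi$ acts trivially on its base.

An automorphism of order 3 of a curve of genus 2 has four fixed points, none of which is a Weierstrass point. A $(-2)$-curve $E$ with $F.E>0$ has $Z.E<0$, so it lies in $Z$. As $Z.F=4$, every such curve is pointwise fixed by $\varphi$.

Let $\iota$ be the hyperelliptic involution of the fibration and $R$ the union of its fixed curves. By the above, the horizontal part $R'$ of $R$ contains no $(-2)$-curve. Hence $2K.R\geq 2K.R'\geq F.R'=6$.

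If $\iota$ has $n$ isolated fixed points, the holomorphic Lefschetz formula gives
\[
1=\frac{n-K.R}{4},\qquad \tr(\iota^*|H^0(2K))=\frac{n+3K.R}{4}=1+K.R\geq 4 .
\]
This contradicts $h^0(2K)=2$.
\end{proof}

Let $M=n_0+n_1+n_2$ and let $N$ be the number of fixed $(-2)$-curves. In case (II) there is exactly one further fixed curve $C=C^{(g)}$. It has $C^2=2g-3$, so $g\leq 2$ by the Hodge index theorem.

We now compare with the topological Lefschetz formula. For $K3$ surfaces, this way of counting fixed points by the rank of the invariant lattice is found in \cite[Proposition 3.2]{Ta} and \cite{AS}.

\begin{prop}\label{count}
We have $M=(\rho+5)/2$. In case (I), $N=(\rho-5)/2$. In case (II), $N=g+(\rho-7)/2$.
\end{prop}
\begin{proof}
Each of $\zeta$, $\zeta^2$ has multiplicity $(9-\rho)/2$ on $H^2(X,\C)$. Hence
\begin{equation}\label{top}
\etop(X^{\varphi})=2+\rho-\frac{9-\rho}{2}=\frac{3\rho-5}{2}.
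\end{equation}
In case (I), Proposition \ref{cases} gives $M=5+N$, so the left side is $5+3N$. In case (II) it gives $M=6-g+N$, so the left side is $8-3g+3N$.
\end{proof}

Next we show that the torsion group distinguishes the two cases.

\begin{prop}\label{caseI}
In case (I), $\Tors X=0$.
\end{prop}
\begin{proof}
Let $0\neq\tau\in\Tors X$. By Theorem \ref{known} (1), $\varphi$ preserves $\tau$ and $D_{\tau}$.

Suppose $\tau\neq-\tau$. On $\bar X$, the curves $D_{\tau}$ and $D_{-\tau}$ are distinct integral Cartier divisors with intersection number 1. Their sum is an invariant bicanonical curve with a node at a fixed point. By Lemma \ref{local} (3), weight 0 occurs in $H^0(2K)$, a contradiction.

Suppose $2\tau=0$. Linearize $\tau$ so that its square is equivariantly trivial. Its fibers at the fixed points then have weight 0, so the Lefschetz number of $K+\tau$ equals $L(1)=1$. We have $h^0(K+\tau)=\chi(K+\tau)=1$ and $h^2(K+\tau)=0$. Hence the section of $K+\tau$ is invariant. Its square is an invariant section of $2K$, which is again a contradiction.
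\end{proof}

\begin{prop}\label{caseII}
In case (II), $\Tors X=\Z/3\Z$. If $g=2$, then $N=0$.
\end{prop}
\begin{proof}
We work on $\bar X$. Let $\Gamma$ be the image of $C$, and let $D$ and $D'$ be the bicanonical curves defined by the sections of weight 0 and 2.

By Lemma \ref{local} (2), $D$ contains every fixed point of non-zero weight, and the multiplicity of $\Gamma$ in $D$ is $1$ modulo 3. As $K.D=2$, we have $D=\Gamma+\Gamma'$. Here $\Gamma'\neq\Gamma$ is an invariant integral curve with $K.\Gamma'=1$, and it is not pointwise fixed.

Since $\beta_2>0$, there is a fixed point $Q\in\bar X$ of weight 2. It lies on $\Gamma'$ and not on $\Gamma$. It is a singular point of $\Gamma'$. This is clear if $\bar X$ is singular at $Q$. Otherwise the local coordinates have weights $(1,1)$, while the equation of $D$ has weight 2.

\vspace{2mm}
\noindent(Step 1) \textit{$\Gamma=D_{\tau}$ and $\Gamma'=D_{-\tau}$ for some $\tau\neq0$.}

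The exact sequence
\[
0\to\omega_{\Gamma'}\to\omega_D\to\omega_D|_{\Gamma}\to0
\]
shows that $\Gamma$ and $\Gamma'$ have the same arithmetic genus $p$. So the scheme $\Gamma\cap\Gamma'$ has length $5-2p$, and $p\in\{1,2\}$.

Suppose $p=1$. Then $\Gamma'$ is rational, and $Q$ is a node by Lemma \ref{local} (3). The two branches at $Q$ and a point of $\Gamma\cap\Gamma'$ give three fixed points on $\PP^1$, which is impossible.

Thus $p=2$, and $\Gamma\cap\Gamma'$ is one reduced point $P$. Locally $\omega_{\Gamma'}$ is the maximal ideal $\mathfrak{m}$ of $P$ in $\Gamma'$. Hence $\mathrm{End}(\mathfrak m)=\OO_{\Gamma',P}$, which forces $\Gamma'$ to be smooth at $P$. The same holds for $\Gamma$, so $P$ is a node of $D$.

Therefore $\bar X$ has a point of type $A_n$ at $P$, with $n\geq0$, and $\Gamma.\Gamma'=1/(n+1)$. The Hodge index theorem gives $1\geq\Gamma^2=2-1/(n+1)$. So $n=0$, both curves are Cartier divisors, and $\Gamma$ is numerically equivalent to $K$. The class $\tau=\Gamma-K$ is non-zero because $p_g=0$.

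\vspace{2mm}
\noindent(Step 2) \textit{The only fixed points of $\Gamma'$ are $P$ and $Q$, and the cotangent space of $\Gamma'$ at $Q$ has weights $(1,1)$.}

The curve $\Gamma'$ is a local complete intersection of arithmetic genus 2. So it has at most two singular points, and they are double points. All their branches are preserved by $\varphi$. A parameter of $\Gamma'$ at $P$ has weight 1.

If the normalization is elliptic, it has three fixed points, all with a parameter of weight 1. By Lemma \ref{local} (3), $Q$ is a node, and the claim follows.

If the normalization is rational, it has two fixed points. Then $Q$ is the only singular point and has one branch, with a parameter $t$ of weight 2. The cotangent space is spanned by $t^2$ and $t^5$, and the claim follows again.

\vspace{2mm}
\noindent(Step 3) \textit{$3\tau=0$.}

The hyperelliptic involution of $\Gamma'$ commutes with $\varphi$, so it fixes $P$ by Step 2. Hence $\omega_{\Gamma'}=\OO(2P)$. On the other hand
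\[
\omega_{\Gamma'}=(2K-\tau)|_{\Gamma'},\qquad \OO(P)=(K+\tau)|_{\Gamma'} .
\]
So $3\tau$ is trivial on $\Gamma'$. The ample curve $\Gamma'$ has connected preimage in every connected finite \'etale cover of $\bar X$, and therefore $3\tau=0$. Theorem \ref{known} (1) now gives $\Tors X=\Z/3\Z$.

\vspace{2mm}
\noindent(Step 4) \textit{$\bar X$ is smooth at $Q$.}

By Step 3, Proposition \ref{CP} applies to $D'$. The transformation $\mathrm{diag}(1,1,1,\zeta)$ preserves no twisted cubic, so $|3K|$ embeds $D'$ in $\PP^3$. By Lemma \ref{local} (2), $Q$ lies on $D'$, and the tricanonical section of weight 1 vanishes there. So the cotangent space of $D'$ at $Q$ has no vector of weight 2.

Suppose $\bar X$ is singular at $Q$. By Step 2, its cotangent space has weights $1,1,2$, the last coming from the equation of $D$. The equation of $D'$ has weight 1, so weight 2 survives in the cotangent space of $D'$. This is a contradiction.

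\vspace{2mm}
By Steps 2 and 4, a fixed $(-2)$-curve lies over a singular point of $\bar X$ on $\Gamma$. The Cartier divisor $\Gamma$ is singular at such a point, so $g<p=2$.
\end{proof}

Theorem \ref{main} (1) follows from Lemma \ref{lattice}, Propositions \ref{count}--\ref{caseII} and $N\geq0$. The possibilities are collected in Table \ref{list}.

\begin{longtable}{|c|c|c|}
\hline
$\Tors X$ & $S_X^{\varphi}$ & $X^{\varphi}$\\
\hline
$0$ & $\langle1\rangle\oplus A_2^{\oplus2}$ & 5 points\\
$0$ & $\langle1\rangle\oplus E_6$ & 6 points, one $(-2)$-curve\\
$0$ & $\langle1\rangle\oplus E_8$ & 7 points, two $(-2)$-curves\\
\hline
$\Z/3\Z$ & $\langle1\rangle\oplus A_2$ & 4 points, $C^{(2)}$\\
$\Z/3\Z$ & $\langle1\rangle\oplus A_2^{\oplus2}$ & 5 points, $C^{(1)}$\\
$\Z/3\Z$ & $\langle1\rangle\oplus E_6$ & 6 points, $C^{(1)}$, one $(-2)$-curve\\
$\Z/3\Z$ & $\langle1\rangle\oplus E_6$ & 6 points, $C^{(0)}$\\
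$\Z/3\Z$ & $\langle1\rangle\oplus E_8$ & 7 points, $C^{(1)}$, two $(-2)$-curves\\
$\Z/3\Z$ & $\langle1\rangle\oplus E_8$ & 7 points, $C^{(0)}$, one $(-2)$-curve\\
\hline
\caption[]{Invariant lattices and fixed loci}\label{list}
\end{longtable}

\section{Examples}\label{exa}

We now realize every row of Table \ref{list}. In each example $\rho$ is read off from (\ref{top}). If $\varphi$ fixes a rational double point and preserves each of the $\mu$ exceptional curves over it, then resolving this point increases the Euler number of the fixed locus by $\mu$.

We start with torsion $\Z/3\Z$. The construction rests on the classical fact that a double cover branched along $A^2-B^3=0$ has a cyclic triple cover branched at its cusps.

\begin{example}\label{exZ3}
Let $x,w,y,z$ be the coordinates of $\PP(1,1,2,5)$. For $(a,b,c)$ as in Table \ref{param}, put
\begin{align*}
A&=y^3+aw^2y^2+w^6+3wx^3(y+cw^2),\\
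B&=y^2+bw^4+2wx^3 .
\end{align*}
Then $f=(A^2-B^3)/w^2$ is a polynomial of degree 10. Let $Y$ be the surface $z^2=f$, and let $Y'$ be its normalization in the field $\C(Y)(\theta)$, where
\[
\theta^3=(A+wz)/w^6 .
\]
There are two commuting automorphisms of $Y'$,
\[
\psi:(x,\theta)\mapsto(\zeta x,\theta),\qquad \delta:(x,\theta)\mapsto(x,\zeta\theta),
\]
which fix $w,y,z$. Let $X$ be the minimal resolution of $Y'/\langle\delta\psi\rangle$, and let $\varphi$ be induced by $\delta$.
\end{example}

In the table, $f_0=(y^3+ay^2+1)^2-(y^2+b)^3$ is the value of $f$ at $x=0$, $w=1$. The third column lists the singular points of $Y$ on the curve $Y_0=\{x=0\}$.

\begin{longtable}{|c|c|c|c|}
\hline
$(a,b,c)$ & $f_0$ & singularities & $(\rho,g)$\\
\hline
$(1,0,0)$ & $(y^2+1)(y+1)(2y^2-y+1)$ & none & $(3,2)$\\
$(1,1,0)$ & $y^2(2y^3-2y^2+2y-1)$ & $A_2$ & $(5,1)$\\
$(1,1,1)$ & $y^2(2y^3-2y^2+2y-1)$ & $A_5$ & $(7,1)$\\
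$(-9/2,1,0)$ & $-y^2(3y-4)^2(4y+3)/4$ & $2A_2$ & $(7,0)$\\
$(3/2,1,1)$ & $y^3(12y^2-3y+8)/4$ & $E_7$ & $(9,1)$\\
$(-9/2,1,1)$ & $-y^2(3y-4)^2(4y+3)/4$ & $A_5+A_2$ & $(9,0)$\\
\hline
\caption[]{Parameters for torsion $\Z/3\Z$}\label{param}
\end{longtable}

\begin{prop}\label{propZ3}
In Example \ref{exZ3}, $X$ is a numerical Godeaux surface with $\Tors X=\Z/3\Z$. The automorphism $\varphi$ has order 3, and $(\rho,g)$ is as in Table \ref{param}.
\end{prop}
\begin{proof}
(Step 1) \textit{The singularities of $Y$.}

On $w=0$ we have $f=2ay^5-3x^6y^2$. So $Y$ avoids the singular points of $\PP(1,1,2,5)$, and the curve $w=0$ on $Y$ is singular only at $Q=(1:0:0:0)$. Since $f$ contains the term $-8wx^9$, the surface $Y$ is smooth along $w=0$. Now put $w=1$.

We have $2A=3(y+c)B-h(y)$, where
\[
h(y)=y^3-(2a-3c)y^2+3by+3bc-2 .
\]
In all six cases $h$ has three simple roots, and none is a root of $y^2+b$. So $A=B=0$ consists of nine points, all with $x\neq0$, at which $A$ and $B$ are local coordinates of the $(x,y)$-plane. At these points $Y$ is $(A+z)(A-z)=B^3$, of type $A_2$. We call them the nine cusps.

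At the other points with $x\neq0$, the curve $f=0$ is locally isomorphic to the plane cubic $2s^3=3(y+c)s^2-h(y)$, where $s^2=B$. This cubic is reduced, because its section $s=0$ is. So it has only simple singularities.

On $Y_0$, the singular points of $Y$ lie over the multiple roots of $f_0$. These occur only for $b=1$. The coefficient of $x^3$ in $f$ equals $6(c-1)$ at $y=0$. For $a=-9/2$ it equals $-250(c+3)/9$ at $y=4/3$. A double root at which this coefficient is non-zero gives a point of type $A_2$. For $b=c=1$ we have
\[
f=(2a-3)y^2+6x^3y-3x^6+2y^3+\cdots
\]
at the origin. This is of type $A_5$ if $a\neq0,3/2$, and of type $E_7$ if $a=3/2$.

Thus $Y$ has only rational double points. By adjunction $K_Y=\OO(1)$, so $K_Y^2=1$ and $\chi(\OO_Y)=3$.

\vspace{2mm}
\noindent(Step 2) \textit{$\delta\psi$ acts freely.}

Since $(A+wz)(A-wz)=B^3$, the cover $Y'\to Y$ is \'etale where $A$ and $B$ do not both vanish. It is also \'etale over $Q$, by purity. Over each cusp there is one smooth point, with coordinates $\theta$ and $B/\theta$. In particular $Y'$ is irreducible.

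On $Y$, the fixed locus of $\psi$ is $Y_0\amalg\{Q\}$. On $Y'$, the map $\psi$ fixes the preimage of $Y_0$ pointwise, since it fixes $\theta$.

Near $Q$ put $x=1$. Then $\psi$ acts by $(w,y,z)\mapsto(\zeta^2w,\zeta y,\zeta z)$. In the local coordinates $y,z$ we have $w=-(z^2+3y^2)/8+\cdots$, and so
\[
A+wz=y^3+w(3y+z)+\cdots=-(y+z)^3/8+\cdots .
\]
Hence each local cube root of $A+wz$ has weight 1. So does $w^2$. The three branches of $\theta$ are therefore invariant, and $\psi$ fixes the three points over $Q$.

Since $\delta$ has no fixed point over $Y_0\amalg\{Q\}$, both $\delta\psi$ and $\delta^2\psi$ act freely.

\vspace{2mm}
\noindent(Step 3) \textit{The invariants.}

Put $\bar X=Y'/\langle\delta\psi\rangle$. It has rational double points and ample canonical class, and $K^2=3K_Y^2/3=1$.

The minimal resolution of $Y$ has Euler number $36-1=35$, of which the nine cusps account for 27. So the minimal resolution of $Y'$ has Euler number $3\cdot8+9=33$, and $\etop(X)=11$. Noether's formula gives $\chi(\OO_X)=1$. If $q(X)>0$, there would be \'etale covers with $K^2=\chi=n$ for every $n$, against Noether's inequality. So $X$ is a numerical Godeaux surface.

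By Step 2, $\bar X^{\varphi}$ consists of a curve isomorphic to $Y_0$ and four smooth points. Three of the points come from the cusps and one from $Q$. So we are in case (II), $\Tors X=\Z/3\Z$, and $g$ is the geometric genus of $z^2=f_0$.

Along the fixed curve, $\bar X$ has the same singularities as $Y$ has along $Y_0$. Their Dynkin diagrams have no symmetry of order 3. If $\mu$ is their total Milnor number, then $\etop(X^{\varphi})=\etop(Y_0)+4+\mu$. In the order of the table this is $2,5,8,8,11,11$, and (\ref{top}) gives $\rho$.
\end{proof}

\begin{rem}\label{relation}
On the torsion cover $Y'$, the two bicanonical sections $w^2\theta$ and $B/(w^2\theta)$ have product $B$. This is a relation of degree 4 among the canonical and bicanonical sections. No relation of this degree appears among the equations used in \cite{Ma}.
\end{rem}

We turn to the torsion-free case, where we construct the bicanonical fibration directly. Its description by a quadric and a cubic goes back to Catanese and Pignatelli \cite{CP}. The quadrics below are modelled on the relations of degree 6 in the canonical ring found by Schreyer and Stenger \cite{SS1}, \cite{SS2}. The verification does not depend on these results.

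\begin{example}\label{ex0}
Let $x=(x_1,x_2,x_3)$ with $x_1+x_2+x_3=0$, and let $y=(y_0,y_1,y_2,y_3)$. Divide the set of $(x,y,t)$ with $x\neq0$ and $(y,t)\neq0$ by the action
\[
(x,y,t)\mapsto(lx,\,my,\,l^{-3}m^2t),\qquad l,m\in\C^*.
\]
The quotient is a $\PP(1,1,1,1,2)$-bundle over $\PP^1$. Fix $\alpha\in\{0,\,3\zeta-1,\,-1\}$. With the indices $i\in\{1,2,3\}$ read cyclically, put
\begin{align*}
\gamma_i&=\frac{x_{i+1}^2x_{i+2}^2}{x_i^2}+x_{i+1}^2+\alpha x_i^2,\\
Z_i&=\frac{y_i(x_iy_0+x_{i+1}y_{i+1})}{x_i^2}+\gamma_it,\\
G&=y_1y_2y_3-t\Bigl(x_1x_2x_3y_0+\sum_{i=1}^3x_ix_{i+2}^2y_i\Bigr).
\end{align*}
Over $x_1x_2x_3\neq0$, define $W$ by
\[
Z_1=Z_2=Z_3,\qquad G=0 .
\]

To extend $W$ over $x_1=0$, put $x=(\epsilon,1,-1-\epsilon)$ and use the equations
\begin{align*}
Q_1&=\epsilon^2(Z_1-Z_3),\qquad Q_2=Z_2-Z_3,\\
G'&=\epsilon^{-2}\bigl((y_3+\epsilon y_0-\epsilon y_3)Q_1-\epsilon y_1Q_2-G\bigr).
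\end{align*}
They are regular at $\epsilon=0$. Indeed,
\begin{align*}
Q_1={}&y_1y_2+t+\epsilon(y_0y_1+2t)+\epsilon^2\bigl(y_0y_3+(2-\alpha)t\bigr)+O(\epsilon^3),\\
Q_2={}&y_0y_2-y_2y_3+y_0y_3+t\\
&+\epsilon\bigl((2-2\alpha)t-y_3(y_0+y_1+y_2)\bigr)+O(\epsilon^2),\\
G={}&y_3(y_1y_2+t)+\epsilon t(y_0-y_1+y_3)+\epsilon^2t(y_0-2y_1-y_2)+O(\epsilon^3),
\end{align*}
and hence
\[
G'=y_0^2y_1+y_1^2y_3+y_0y_3^2+y_1y_2y_3+t(y_0+2\alpha y_1+y_2-\alpha y_3)+O(\epsilon).
\]
Extend $W$ over $x_2=0$ and $x_3=0$ by symmetry. We obtain a projective morphism $\pi:W\to\PP^1$, and the cyclic permutation of the indices $1,2,3$ is an automorphism $\varphi$ of $W$ of order 3.
\end{example}

Let $e_0,\dots,e_3$ be the coordinate points of the $y$-space $\{t=0\}$ in a fiber of the bundle.

\begin{lem}\label{fibers}
Every fiber of $\pi$ is embedded by $y$ in $\PP^3$ as a complete intersection of a quadric and a cubic. It meets $t=0$ exactly in $e_0,\dots,e_3$, and is smooth there. If $x_1x_2x_3\neq0$, then $t$ vanishes to order 3 at each $e_j$.
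\end{lem}
\begin{proof}
For $x_1=0$, the equation $Q_1$ eliminates $t$. The expansions above show that $Q_1=Q_2=G'=t=0$ consists of the four points $e_j$. At each of them, one of the three differentials is $dt$. Modulo $dt$, the other two are
\[
(dy_2+dy_3,\ dy_1),\quad(dy_2,\ dy_3),\quad(dy_1,\ dy_0-dy_3),\quad(dy_0-dy_2,\ dy_0)
\]
at $e_0,e_1,e_2,e_3$, respectively. So the fiber is a curve which is smooth at these points.

Now let $x_1x_2x_3\neq0$. To eliminate $t$, we need that the $\gamma_i$ are not all equal. If $x_i=x_{i+1}$, then $\gamma_{i+1}-\gamma_i=3x_i^2\neq0$. If the $x_i$ are distinct, put
\[
e=-\sum x_ix_{i+1},\qquad p=x_1x_2x_3,\qquad d=\prod(x_i-x_{i+1}),
\]
so that $d^2=4e^3-27p^2$. The identities $x_i^3=ex_i+p$ and $d(x_{i+1}-x_{i+2})=-6ex_i^2+9px_i+4e^2$ give
\[
\gamma_i=\gamma+e^2\Bigl(\frac1p+\frac1d\Bigr)x_i+\Bigl(\alpha+\frac12-\frac{e^3}{p^2}-\frac{9p}{2d}\Bigr)x_i^2
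\]
with $\gamma$ independent of $i$. If the $\gamma_i$ are equal, both coefficients vanish. Then either $e=0$ and $\alpha\in\{\zeta,\zeta^2\}$, or $d=-p$ and $\alpha=2$. These values of $\alpha$ are excluded.

On $t=0$ we have $y_1y_2y_3=0$, say $y_1=0$. Then $Z_1=0$, so $y_0y_3=y_2(x_2y_0+x_3y_3)=0$. This leaves only coordinate points.

At each $e_j$, the form $dG$ is a non-zero multiple of $dt$. Modulo $dt$, we have $dZ_i=dy_i/x_i$ at $e_0$, and
\[
dZ_1=(x_1dy_0+x_2dy_2)/x_1^2,\qquad dZ_2=0,\qquad dZ_3=x_1dy_3/x_3^2
\]
at $e_1$. So the fiber is smooth at $e_0$ and $e_1$, and $y_3$ vanishes to order at least 2 at $e_1$. By $G=0$ and symmetry, $t$ vanishes to order at least 3 at every $e_j$. Its divisor on the fiber has degree 12, so equality holds.
\end{proof}

\begin{lem}\label{fixedW}
The set $W^{\varphi}$ consists of the points $e_0$ in the two invariant fibers, together with
\begin{itemize}
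\item four smooth points of $W$, if $\alpha=0$;
\item three smooth points and a point of type $A_3$, if $\alpha=3\zeta-1$;
\item two points of type $D_4$, if $\alpha=-1$.
\end{itemize}
Each exceptional curve over these singular points is preserved by $\varphi$.
\end{lem}
\begin{proof}
The invariant fibers lie over $(1,\zeta,\zeta^2)$ and $(1,\zeta^2,\zeta)$. We treat the first. The second is obtained by exchanging $\zeta$ and $\zeta^2$, keeping $\alpha$. By Lemma \ref{fibers}, a fixed point has $y_1=y_2=y_3$. If these vanish, the point is $e_0$.

Otherwise we use the coordinates $s,u,v,y_0,t$ given by
\[
x_i=\xi_i(1+s\xi_i),\qquad y_i=1+u\xi_i+v\xi_i^2,\qquad \xi_i=\zeta^{i-1}.
\]
The fixed points have $s=u=v=0$, and $s$ and $u$ have the same weight. The equations of $W$ are $G$, $G_1=\frac13\sum\xi_iZ_i$ and $G_2=\frac13\sum\xi_i^2Z_i$. Put $\lambda=\alpha-\zeta$. Modulo $(s,u,v)^2$,
\[
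G=1-t(y_0+3\zeta),\qquad G_1=y_0+\zeta+\lambda t,\qquad G_2=(y_0-\zeta^2)v .
\]
So the fixed points correspond to the roots of $\lambda t^2-2\zeta t+1$. A simple root with $y_0\neq\zeta^2$ gives a smooth point. There is a root with $y_0=\zeta^2$ only for $\alpha=3\zeta-1$, and a double root only for $\alpha=-1$.

\vspace{2mm}
\noindent(Case 1) $\alpha=3\zeta-1$.

Put $\eta=y_0-\zeta^2$ and $\eta'=\lambda t-1$. Give $v,u,s,\eta,\eta'$ the degrees $1,2,2,3,3$. Up to terms of higher degree,
\begin{align*}
G&=v^3-3uv-\eta'-\bigl(\eta+3(\zeta+2)sv\bigr)/\lambda,\\
G_1&=\eta+\eta'-v\bigl(\zeta u+(\zeta+2)s\bigr),\\
G_2&=\eta v+\zeta^2u^2+3us+\tfrac67(\zeta-2)s^2+(\zeta-2)sv^2 .
\end{align*}
Eliminating $\eta$ and $\eta'$ leaves a hypersurface with principal part
\[
\zeta^2u^2+3us+\tfrac67(\zeta-2)s^2+\tfrac16(13+2\zeta)uv^2-2sv^2+\tfrac16(\zeta-4)v^4 .
\]
As a quadratic form in $u,s,v^2$, it has determinant $-(1+2\zeta)/2\neq0$. So the point is of type $A_3$.

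\vspace{2mm}
\noindent(Case 2) $\alpha=-1$.

The point is $t=\zeta^2$, $y_0=-2\zeta$. Give $u$, $s$, $t-\zeta^2$, $y_0+2\zeta$, $v$ the degrees $2,2,3,3,4$. Up to degree 6 for $G$ and $G_1$, and up to degree 4 for $G_2$,
\begin{align*}
G={}&1-t(y_0+3\zeta)+u^3-3uv+3(1+2\zeta)sv\\
&+3(2+\zeta)us^2+(2-3\zeta)s^3,\\
G_1={}&y_0+\zeta+\zeta^2t-v(\zeta u+3s)\\
&+(3+2\zeta)u^2s-3us^2+(15+13\zeta)s^3,\\
G_2={}&(1-\zeta)v+\zeta^2u^2+(2+\zeta)us+6\zeta^2s^2 .
\end{align*}
Eliminating $y_0$ and $v$ leaves the principal part
\[
(\zeta t-1)^2-\tfrac13(1-\zeta)\bigl((3\zeta-2)u^3+(4-\zeta)u^2s+12(\zeta-2)us^2-36\zeta^2s^3\bigr).
\]
The binary cubic in parentheses has discriminant $-2^73^4\neq0$. So the point is of type $D_4$. The three end curves of its resolution correspond to the roots of the cubic. They are preserved by $\varphi$, because $u$ and $s$ have the same weight.
\end{proof}

Let $L_j\subset W$ be the section of $\pi$ formed by the points $e_j$.

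\begin{prop}\label{prop0}
The surface $W$ has only rational double points, and $L_0,\dots,L_3$ are disjoint $(-1)$-curves in its smooth locus. Contracting them on the minimal resolution gives a numerical Godeaux surface $X$ with $\Tors X=0$. For $\alpha=0,\,3\zeta-1,\,-1$ we have $\rho=5,7,9$, respectively.
\end{prop}
\begin{proof}
By Lemma \ref{fibers}, $W$ is a local complete intersection, $\pi$ is flat, and $W$ is smooth along the $L_j$. Every component of a fiber meets $t=0$, so the fibers are reduced. Let $F$ be the class of a fiber and $H$ the base point free class defined by $y$. The divisor of $t$ gives
\begin{equation}\label{divt}
2H-3F\sim3(L_0+L_1+L_2+L_3).
\end{equation}
We have $H.L_j=0$ and $H.F=6$. Hence $L_j^2=-1$ and $H^2=9$.

\vspace{2mm}
\noindent(Step 1) \textit{$W$ is normal.}

By (\ref{divt}), each component of a fiber has degree divisible by 3. So a fiber has at most two components. As its arithmetic genus is 4, it has at most five singular points.

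Let $\Sigma$ be the one-dimensional part of the singular locus of $W$. It has no vertical component. It is disjoint from the $L_j$, so $F.\Sigma$ is even by (\ref{divt}). By Lemma \ref{fixedW}, $\varphi$ acts freely on $\Sigma$. Intersecting with an invariant fiber shows that 3 divides $F.\Sigma$. Since $F.\Sigma\leq5$, the curve $\Sigma$ is empty. So $W$ is normal.

\vspace{2mm}
\noindent(Step 2) \textit{$H^1(\OO_W)=H^2(\OO_W)=0$.}

Every fiber is canonically embedded, so $K_W=H+kF$ for some $k$. Adjunction on $L_j$ gives $k=-1$. As $\pi_*\OO(H)=\OO^{\oplus4}$, we get $\pi_*\omega_W=\OO(-1)^{\oplus4}$. Also $R^1\pi_*\omega_W=\OO(-2)$. Hence $H^0(\omega_W)=H^1(\omega_W)=0$, and the claim follows by duality.

\vspace{2mm}
\noindent(Step 3) \textit{The singularities are rational.}

Let $\widetilde W$ be the minimal resolution, and let $n$ be the sum of the geometric genera of the singular points of $W$. By Step 2 and the Leray spectral sequence, $p_g(\widetilde W)=0$ and $q(\widetilde W)=n$. By Lemma \ref{fixedW}, $\varphi$ permutes the non-rational points freely, so 3 divides $n$.

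Suppose $n>0$. Then $\chi(\OO_{\widetilde W})<0$, so $\widetilde W$ is birationally ruled over a curve of genus $n$. A general fiber of $\pi$ is smooth of genus 4 and must dominate this curve. The Hurwitz formula gives $n=4$ or $n\leq2$, a contradiction. So $n=0$. As $W$ is Gorenstein, it has only rational double points.

\vspace{2mm}
\noindent(Step 4) \textit{The invariants.}

We have $p_g(X)=q(X)=0$. By (\ref{divt}), the pull-back of $3K_X$ is $3(K_W-\sum L_j)=H$. So $K_X$ is nef and $K_X^2=H^2/9=1$. Thus $X$ is a numerical Godeaux surface.

Since $W^{\varphi}$ is finite, we are in case (I), and $\Tors X=0$. The two fixed points on $L_0$ become one point of $X$. By Lemma \ref{fixedW}, $\etop(X^{\varphi})$ equals $5$, $5+3$ and $3+8$ for the three values of $\alpha$. Now (\ref{top}) gives $\rho=5,7,9$.
\end{proof}

Propositions \ref{propZ3} and \ref{prop0} prove Theorem \ref{main} (2).

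\end{document}
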